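\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\btheta}{{\boldsymbol{\theta}}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}_{\bxi}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ux}{\mathbf{x}}
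\newcommand{\uy}{\mathbf{y}}
\newcommand{\hlambda}{\widehat{\lambda}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\baselineskip=16pt

\title[Points with algebraic coordinates]
{Uniform rational approximation to points with some algebraic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $d$ coordinates of a point of $\bR^{n+1}$ are algebraic, the inequality
of Marnat and Moshchevitin bounds its uniform exponent of rational
approximation. For the coordinates $1,\theta$ with $\theta$ quadratic, this
bound is known to be optimal in every dimension. We prove that it is optimal in
no other case, and that it can then be lowered by an amount depending only on
$d$ and $n$. In particular, Nguyen's bound for the points
$(1,\theta,\dots,\theta^{n-1},\xi)$ is not optimal for any $\theta$ of degree
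$n\geq 3$. The proof rests on a sharp transference principle, independent of
$n$, which we derive from Schmidt's subspace theorem. We also construct points
with uniform exponent larger than $1/n$ on Nguyen's lines, and we deduce a
transcendence criterion.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Consider a point $\bxi=(\xi_0,\dots,\xi_n)\in\bR^{n+1}$ with $\bQ$-linearly
independent coordinates. Following Nguyen, Po\"els and Roy \cite{NPR}, we put
\[
 L_\bxi(\ux)=\max_{1\leq k\leq n}|\xi_0x_k-\xi_kx_0|
 \et
 \LL(X)=\min\{L_\bxi(\ux)\,;\,\ux\in\bZ^{n+1},\ 0<\norm{\ux}\leq X\},
\]
where $\norm{\cdot}$ is the Euclidean norm. The ordinary exponent
$\lambda(\bxi)$ is the supremum of the numbers $\lambda$ such that
$\LL(X)\leq X^{-\lambda}$ for arbitrarily large $X$. The uniform exponent
$\hlambda(\bxi)$ is obtained by requiring this for all large $X$. Dirichlet's
theorem gives $\hlambda(\bxi)\geq 1/n$, and Marnat and Moshchevitin \cite{MM}
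showed that
\begin{equation}
 \label{eq:MM}
 \hlambda(\bxi)+\frac{\hlambda(\bxi)^2}{\lambda(\bxi)}+\dots
 +\frac{\hlambda(\bxi)^n}{\lambda(\bxi)^{n-1}}\leq 1.
\end{equation}

A basic problem, going back to Davenport and Schmidt \cite{DS}, is to find how
large $\hlambda(\bxi)$ can be when $\bxi$ is confined to an algebraic set. One
way to obtain an upper bound is to estimate $\lambda(\bxi)$ on that set and to
apply \eqref{eq:MM}. Kleinbock and Moshchevitin \cite{KM} did so for quadratic
hypersurfaces, and Po\"els and Roy \cite{PR} proved that the resulting bound is
attained. We study here the same question for the sets obtained by giving
algebraic values to some of the coordinates.

Throughout the paper, $d\geq2$ is an integer and
\[
 \beta=\frac1{d-1},\quad\text{so that}\quad 1+\beta=d\beta=\frac d{d-1}.
\]
By an \textsl{algebraic point} we mean a point
$\btheta=(1,\theta_1,\dots,\theta_{d-1})\in\bR^d$ whose coordinates are
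algebraic and linearly independent over $\bQ$. We call it \textsl{quadratic} if
$d=2$ and $\theta_1$ has degree $2$. For $n\geq d$, let $Z_n(\btheta)$ be the
set of points of $\bR^{n+1}$ with $\bQ$-linearly independent coordinates whose
first $d$ coordinates are those of $\btheta$, and let
\[
 \Lambda_n(\btheta)=\sup\{\hlambda(\bxi)\,;\,\bxi\in Z_n(\btheta)\}.
\]
By Schmidt's generalization of Roth's theorem \cite[Chapter~VI]{Schmidt}, for
each $c>0$, all but finitely many $\uu\in\bZ^d$ satisfy
\begin{equation}
 \label{eq:Roth}
 L_\btheta(\uu)\geq\norm{\uu}^{-\beta-c}.
\end{equation}
Hence $\lambda(\bxi)\leq\beta$ on $Z_n(\btheta)$. Together with \eqref{eq:MM},
this yields the inequality in the following known result, where $\lambda_{d,n}$
denotes the positive root of
\[
 x+(d-1)x^2+\dots+(d-1)^{n-1}x^n=1.
\]

\begin{theorem}[Nguyen, Po\"els, Roy]
\label{thm:known}
For each algebraic point $\btheta\in\bR^d$ and each $n\geq d$, we have
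$\Lambda_n(\btheta)\leq\lambda_{d,n}$, with equality if $\btheta$ is quadratic.
\end{theorem}

The upper bound is due to Nguyen \cite{Nguyen} when $d=n$ and
$\btheta=(1,\theta,\dots,\theta^{n-1})$ with $\theta$ of degree $n$; see also
\cite[Theorem~6.1]{NPR}. The equality is due to Roy \cite{Roy} for $n=2$, and to
Po\"els and Roy \cite[Theorem~1.1]{PR} in general. The paper \cite{NPR} closes
by leaving open the optimal bound for $\theta$ of degree $n\geq3$. Our first
result determines all cases of equality in Theorem~\ref{thm:known}.

\begin{theorem}
\label{thm:main}
Let $2\leq d\leq n$. There is a constant $c=c(d,n)>0$ such that every
non-quadratic algebraic point $\btheta\in\bR^d$ satisfies
\[
 \frac1d\leq\Lambda_n(\btheta)\leq\lambda_{d,n}-c.
\]
Thus $\Lambda_n(\btheta)=\lambda_{d,n}$ if and only if $\btheta$ is quadratic.
\end{theorem}

The constant depends neither on the height nor on the degree of $\btheta$. For
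$d=n=2$, we therefore get an absolute constant $\lambda_0<(\sqrt5-1)/2$ such
that $\hlambda(1,\theta,\xi)>\lambda_0$ forces $\theta$ to be quadratic or
transcendental, whenever $1,\theta,\xi$ are linearly independent over $\bQ$.

Theorem~\ref{thm:main} is a consequence of the next statement, which is the
core of the paper.

\begin{theorem}
\label{thm:transfer}
Let $1<\rho<d/(d-1)$. There is a constant $\delta=\delta(d,\rho)>0$ with the
following property. If $\btheta\in\bR^d$ is a non-quadratic algebraic point and
$\bxi\in Z_n(\btheta)$ for some $n\geq d$, then no sequence $(\uy_i)_{i\geq0}$
in $\bZ^{n+1}$ with $\norm{\uy_i}\to\infty$ satisfies
\begin{equation}
 \label{eq:sequence}
 \norm{\uy_{i+1}}\leq\norm{\uy_i}^\rho
 \et
 L_\bxi(\uy_i)\leq\norm{\uy_i}^{-\beta+\delta}
\end{equation}
for all large $i$.
\end{theorem}

This may be read as a transference principle. If we put $\lambda(\bxi)=\beta$
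in \eqref{eq:MM} and replace the sum by the full geometric series, the
inequality becomes $\beta/\hlambda(\bxi)\geq d/(d-1)$. So approximations that
come close to the limit \eqref{eq:Roth} are as sparse as \eqref{eq:MM} would
require in infinite dimension, even when $\bxi$ has a single free coordinate
(see Corollary~\ref{cor:S}). By contrast, when $\btheta$ is quadratic and
$n=2$, the points constructed in \cite{Roy} admit such sequences for any $\rho$
larger than the golden ratio, while $d/(d-1)=2$.

The threshold $d/(d-1)$ is best possible for every $\btheta$ and every $n$.
Indeed, let $\rho>\rho'>1+\beta$. Dirichlet's theorem and \eqref{eq:Roth}
provide points $\uu_i\in\bZ^d$ with first coordinate $q_i>0$ such that
$L_\btheta(\uu_i)\leq q_i^{-\beta}$ and $\log q_i\sim(\rho')^i$. For large $i$,
the set of $\xi\in\bR$ with $\dist(q_i\xi,\bZ)\leq q_i^{-\beta}$ is a union of
disjoint closed intervals. Each of them contains at least two intervals of the
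next set, because $q_{i+1}/q_i^{1+\beta}\to\infty$. So uncountably many $\xi$
belong to all these sets from some index on, and we can choose among them the
last coordinates of a point $\bxi\in Z_n(\btheta)$. Then \eqref{eq:sequence} has
a solution for any $\delta>0$, and $\hlambda(\bxi)\geq\beta/\rho'$. Letting
$\rho'$ tend to $1+\beta$ gives the lower bound in Theorem~\ref{thm:main}.

Let us deduce the upper bound from Theorem~\ref{thm:transfer}. We use the
following part of \cite[Theorem~1.4]{NPR}. Suppose that $a,b>0$ and that
$X^{-b}\leq\LL(X)\leq X^{-a}$ for all large $X$. Then
$\ee=1-(a+a^2/b+\dots+a^n/b^{n-1})$ is non-negative. If moreover
$\ee\leq(4n)^{-1}(a/b)^n\min\{a,b-a\}$, there is an unbounded sequence of
non-zero integer points $(\uy_i)_{i\geq0}$ with
\begin{equation}
\label{eq:NPR}
\begin{aligned}
 \big|a\log\norm{\uy_{i+1}}-b\log\norm{\uy_i}\big|
   &\leq O(1)+4\ee(b/a)^n\log\norm{\uy_{i+1}},\\
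 \big|\log L_\bxi(\uy_i)+b\log\norm{\uy_i}\big|
   &\leq O(1)+4\ee(b/a)^2\log\norm{\uy_i}.
\end{aligned}
\end{equation}
The number $\rho_*=\beta/\lambda_{d,n}$ satisfies
$\rho_*^{-1}+\dots+\rho_*^{-n}=d-1$, hence $1<\rho_*<d/(d-1)$. Fix $\rho$ with
$\rho_*<\rho<d/(d-1)$, and let $\delta=\delta(d,\rho)$. Put $a=\lambda_{d,n}-c$
and $b=\beta+c$. As $c\to0$, we have $\ee\to0$ and $b/a\to\rho_*$. So, for $c$
small enough in terms of $d$ and $n$, the condition on $\ee$ holds, and an
unbounded sequence satisfying \eqref{eq:NPR} tends to infinity and satisfies
\eqref{eq:sequence} for all large $i$. Since $\lambda(\bxi)<b$ on
$Z_n(\btheta)$, no point of that set can have $\hlambda(\bxi)>a$. This proves
Theorem~\ref{thm:main}.

When $n=d$, the lower bound $1/d$ is just Dirichlet's. In the setting of
Nguyen, an explicit construction shows that it is not the truth either.

\begin{theorem}
\label{thm:lower}
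If the coordinates of an algebraic point $\btheta\in\bR^d$ form a basis of a
number field, then $\Lambda_d(\btheta)\geq 1/d+1/(7d^4)$.
\end{theorem}

\begin{remark}
We do not determine the exact value of $\Lambda_n(\btheta)$. Moreover, $c$ and
$\delta$ come from a compactness argument, and we give no numerical values for
them.
\end{remark}

The difficulty in Theorem~\ref{thm:transfer} is that the free coordinates of
$\bxi$ are arbitrary real numbers, so they cannot serve as coefficients in the
subspace theorem. We eliminate them by working with a long block of consecutive
approximations. The first $d$ coordinates of these points turn out to behave
like monomials. We show that the next coordinate can then be replaced by Laurent
polynomials, whose coefficients must be periodic in several ways. This forces
the last points of the block into a hyperplane.

The idea of applying the subspace theorem to large spaces of monomials is
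borrowed from Corvaja and Zannier \cite{CZ}, and from the work on greatest
common divisors in \cite{BCZ,Levin,GW,Xiao}. Our use of weights and filtrations
is in the spirit of \cite{FW,EF}. Other differences between the convergents of
quadratic numbers and those of numbers of higher degree are established by
Bugeaud and K.~D.~Nguyen in \cite{BN}.

Section~\ref{sec:notation} puts the subspace theorem in the form that we need.
Section~\ref{sec:ring} describes the ring generated by a block of approximations
to $\btheta$, and Section~\ref{sec:spaces} carries out the passage to Laurent
polynomials. Section~\ref{sec:periodic} contains a lemma on periodic functions.
Theorems~\ref{thm:transfer} and~\ref{thm:lower} are proved in
Sections~\ref{sec:proof} and~\ref{sec:lower}, and three applications are given in
Section~\ref{sec:applications}.

\section{Notation, degrees and the subspace theorem}
\label{sec:notation}

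Our only deep tool is the following result \cite[Chapter~VI]{Schmidt}.

\begin{theorem}[Schmidt]
\label{thm:subspace}
Let $L_1,\dots,L_N$ be linearly independent linear forms in $N\geq2$ variables
with coefficients in $\Qbar\subset\bC$, and let $\ee>0$. The non-zero points
$\ux\in\bZ^N$ with $|L_1(\ux)\cdots L_N(\ux)|<\norm{\ux}^{-\ee}$ lie in finitely
many proper subspaces of $\bQ^N$.
\end{theorem}

To avoid repeated extractions of subsequences, we fix a non-principal
ultrafilter on $\bN=\{1,2,\dots\}$, and ``almost all'' refers to it. We consider
families indexed by $(\nu,\mu)\in\bN^2$. Later, $\nu$ will label a point $\bxi$
and $\mu$ a block of approximations to it. A property holds \textsl{almost
everywhere} if, for almost all $\nu$, it holds for almost all $\mu$. This
defines an ultrafilter on $\bN^2$, along which limits of families are taken.

Let $\Omega$ be the field of families of algebraic numbers, modulo equality
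almost everywhere, and let $E$ be the subfield of families that depend only on
$\nu$. Fix a family $T$ of positive numbers which tends to infinity with $\mu$
for each $\nu$. For a family $f$ of complex numbers, put
\[
 \deg f=\lim\frac{\log|f|}{T}\in[-\infty,\infty].
\]
The non-zero elements of $E$ have degree $0$. For families of degree
$<\infty$, we have
\[
 \deg(fg)=\deg f+\deg g\et\deg(f+g)\leq\max\{\deg f,\deg g\}.
\]
Let $R\subset\Omega$ be the ring of families of rational integers of degree
$<\infty$, and let $R_0$ be the subring of those of degree $\leq0$.

\begin{lemma}
\label{lem:STE}
Let $V$ be the $E$-vector space spanned by finitely many elements of $R$. Any
basis $(b_1,\dots,b_N)$ of $V$ satisfies $\sum_j\deg b_j\geq0$.
\end{lemma}

\begin{proof}
This is clear if $N\leq1$. Otherwise, choose a basis
$\mathbf f=(f_1,\dots,f_N)$ of $V$ in $R$, and write $b_j=L_j(\mathbf f)$ for
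independent linear forms $L_j$ over $E$. If the sum is negative, there is
$\ee>0$ such that $\prod_j|L_j(\mathbf f)|<\norm{\mathbf f}^{-\ee}$ almost
everywhere. For almost all $\nu$, Theorem~\ref{thm:subspace} then provides a
rational hyperplane which contains $\mathbf f$ for almost all $\mu$. This is a
non-trivial $E$-linear relation between $f_1,\dots,f_N$, a contradiction.
\end{proof}

A non-zero element of $V$ can be completed to a basis with some of the given
generators. So the lemma implies that the non-zero elements of $E[R]$ have
finite degree, and that those of $E[R_0]$ have degree $0$. We denote by $\bK$ and
$\kappa$ the respective fields of fractions of these two rings. Then $\deg$ is
finite on $\bK^\times$ and vanishes on $\kappa^\times$. We say that a
$\kappa$-subspace of $\bK$ is \textsl{rational} if it is spanned by finitely many
elements of $R$.

The next lemma is a form of the subspace theorem with moving targets of Ru and
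Vojta \cite{RV}. We prove it by the same device, which is due to Steinmetz.

\begin{lemma}
\label{lem:ST}
Any basis $(b_1,\dots,b_N)$ of a rational $\kappa$-subspace of $\bK$ satisfies
$\sum_j\deg b_j\geq0$.
\end{lemma}

\begin{proof}
Choose a basis $(f_1,\dots,f_N)$ of that space in $R$, and write
$b_j=\sum_lc_{j,l}f_l$. After clearing denominators, we may assume that all
$c_{j,l}$ lie in an $E$-vector space $W$ spanned by $1$ and finitely many other
elements of $R_0$. Let $W^s$ be the span of the products of $s$ elements of $W$,
and let $N_s=\dim_EW^s$. The products $wb_j$, with $w$ in a basis of $W^s$, are
linearly independent over $E$ and belong to $\bigoplus_lW^{s+1}f_l$. Complete
them to a basis of that space. Lemma~\ref{lem:STE} gives
\[
 N_s\sum_j\deg b_j+N(N_{s+1}-N_s)\max_l\deg f_l\geq0.
\]
As $N_s$ grows at most polynomially, we have $\liminf N_{s+1}/N_s=1$, and the
result follows.
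\end{proof}

Let $\sigma_1,\dots,\sigma_d$ be families of automorphisms of $\Qbar$ depending
only on $\nu$. They act on $\Omega$, fix $R$ pointwise, and preserve $E$,
$\kappa$ and $\bK$. For $f\in\bK$, we set
\[
 \deg_kf=\deg\sigma_k(f)\quad(1\leq k\leq d)\et\hgt(f)=\sum_{k=1}^d\deg_kf.
\]
For a finite-dimensional $\kappa$-subspace $V$ of $\bK$, let $\chi_k(V)$ be the
minimum of $\sum_j\deg_kb_j$ over all bases $(b_j)$ of $V$, and let
$\chi(V)=\sum_k\chi_k(V)$. Since $\sigma_k$ permutes the bases of a rational
subspace, Lemma~\ref{lem:ST} shows that
\begin{equation}
 \label{eq:positive}
 \chi_k(V)\geq0\quad\text{if $V$ is rational.}
\end{equation}

The sets $V_t=\{f\in V\,;\,\deg_kf\leq t\}$ form a filtration of $V$ by
subspaces, and the minimum $\chi_k(V)$ is attained by the bases adapted to this
filtration. Such a basis can be chosen to contain a basis of any given subspace
of $V$. For large $C$, we have
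$\chi_k(V)=C\dim V-\int_{-\infty}^C\dim V_t\,dt$. As
$V_t+V'_t\subseteq(V+V')_t$ and $V_t\cap V'_t=(V\cap V')_t$, we obtain
\begin{equation}
 \label{eq:submodular}
 \chi(V+V')+\chi(V\cap V')\leq\chi(V)+\chi(V').
\end{equation}
Finally, for $f\in\bK^\times$, we have
\begin{equation}
 \label{eq:scaling}
 \chi(fV)=\chi(V)+\hgt(f)\dim V.
\end{equation}

\section{The ring generated by a block of approximations}
\label{sec:ring}

In this section and the next, we fix real numbers $1<\rho_0<\rho_1<1+\beta$
and an integer $m\geq1$. For each $\nu$, we are given a non-quadratic algebraic
point $\btheta\in\bR^d$ and a point $\bxi=(\btheta,\xi)\in\bR^{d+1}$. We are also
given families of integer points
\[
 \ux_i=(\uu_i,p_i)\in R^d\times(R\setminus\{0\})\qquad(0\leq i\leq m).
\]
We denote by $q_i$ the first coordinate of $\uu_i$, we put $h_i=\deg q_i$, and
we assume that
\begin{equation}
 \label{eq:block}
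 h_0=1,\qquad \rho_0\leq h_{i+1}/h_i\leq\rho_1\quad(i<m),\qquad
 \deg L_\bxi(\ux_i)\leq-\beta h_i\quad(i\leq m).
\end{equation}
In particular, $0\leq\deg p_i\leq h_i$.

The conjugates of $\btheta$ span $\Qbar^d$, because their span is defined over
$\bQ$ and contains $\btheta$. For each $\nu$, choose a basis
$\btheta^{(1)},\dots,\btheta^{(d)}$ among them, and choose $\sigma_k$ with
$\sigma_k(\btheta^{(k)})=\btheta$. Define $z_{i,k}\in E[R]$ by
\[
 \uu_i=z_{i,1}\btheta^{(1)}+\dots+z_{i,d}\btheta^{(d)}.
\]
In the basis $(\sigma_k(\btheta^{(l)}))_l$, the coordinates of
$\uu_i-q_i\btheta$ are $\sigma_k(z_{i,k})-q_i$ and the numbers
$\sigma_k(z_{i,l})$ with $l\neq k$. So these are $O(L_\bxi(\ux_i))$, and the same
is true of $p_i-\xi\sigma_k(z_{i,k})$, with constants depending only on $\nu$.
It follows that
\begin{gather}
 \label{eq:degz}
 \deg_kz_{i,k}=h_i,\qquad \deg_kz_{i,l}\leq-\beta h_i\quad(l\neq k),\\
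 \label{eq:degp}
 \deg_k\Big(\frac{p_i}{z_{i,k}}-\frac{p_j}{z_{j,k}}\Big)
 \leq-(1+\beta)h_i\quad(i\leq j).
\end{gather}
The number $\xi$ no longer appears in these relations.

Let $A$ be the $\kappa$-algebra generated by the $z_{i,k}$, and let $F$ be its
field of fractions. Let $A_N$ be the $\kappa$-span of the products of at most $N$
of the $z_{i,k}$. This space is rational, since it is also spanned by the
products of at most $N$ coordinates of the $\uu_i$. We give $z_{i,k}$ the
\textsl{weight}
\[
 h_i(-\beta,\dots,-\beta,1,-\beta,\dots,-\beta)\in\bR^d,
\]
with $1$ in position $k$, and we extend this additively to formal monomials. The
coordinates of any weight $w=(w_1,\dots,w_d)$ add up to $0$. An element of $A$
is \textsl{homogeneous of weight $w$} if it is a $\kappa$-linear combination of
monomials of weight $w$.

\begin{lemma}
\label{lem:graded}
Each $f\in A$ is in a unique way a finite sum $\sum_wf_w$ with $f_w$
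homogeneous of weight $w$, and
\begin{equation}
 \label{eq:max}
 \deg_kf=\max\{w_k\,;\,f_w\neq0\}\qquad(1\leq k\leq d).
\end{equation}
Moreover, $\chi(A_N)=0$ for each $N$.
\end{lemma}

\begin{proof}
Let $(b_j)$ be a basis of $A_N$ with $b_j$ homogeneous of weight $w(b_j)$. By
\eqref{eq:degz}, we have $\deg_kb_j\leq w_k(b_j)$. So \eqref{eq:positive} gives
\[
 0\leq\sum_j\deg_kb_j\leq\sum_jw_k(b_j)\qquad(1\leq k\leq d).
\]
The right-hand sides add up to $0$. Therefore $\deg_kb_j=w_k(b_j)$ for all $j$
and $k$, the weights $w(b_j)$ add up to $0$, and $\chi(A_N)=0$.

Any finite independent family of homogeneous elements can be completed with
monomials to such a basis, for $N$ large. Suppose that some non-zero homogeneous
elements $f_0,\dots,f_r$ of distinct weights form a minimal dependent family.
Complete $f_1,\dots,f_r$ to a homogeneous basis. Replacing $f_1$ by $f_0$ gives
another one. Both have total weight $0$, so $w(f_0)=w(f_1)$, a contradiction.
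This proves uniqueness.

Finally, complete the non-zero components $f_w$ of $f$ to a homogeneous basis.
Replacing one of them by $f$ gives again a basis, so
$\deg_kf\geq\deg_kf_w=w_k$ by \eqref{eq:positive}. The reverse inequality in
\eqref{eq:max} is clear.
\end{proof}

Let $B\subseteq F$ be the ring obtained from $A$ by inverting all non-zero
homogeneous elements. It is graded by the group generated by the weights, which
is free of finite rank. Its component $B_0$ of weight $0$ is a field, and each
component has dimension $1$ over $B_0$. Thus $B$ is a ring of Laurent polynomials
over $B_0$, and in particular a unique factorization domain. Formula
\eqref{eq:max} remains valid in $B$.

We claim that every finite-dimensional $\kappa$-subspace $U$ of $B$ and every
non-zero $f\in B$ satisfy
\begin{equation}
 \label{eq:chiB}
 \chi(U)\geq0\et\hgt(f)\geq0.
\end{equation}
Indeed, $U$ lies in a space with a finite homogeneous basis, and some coordinate
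projection maps $U$ isomorphically onto the span $U'$ of a part of this basis. By
\eqref{eq:max}, this projection increases no $\deg_k$, and $\chi(U')=0$. This
gives the first inequality. The second is the case $U=\kappa f$.

The hypothesis that $\btheta$ is not quadratic enters only through the next
lemma.

\begin{lemma}
\label{lem:independent}
If $d=2$, the elements $z_{i,k}$ are algebraically independent over $\kappa$.
\end{lemma}

\begin{proof}
Let $I$ be the prime ideal of their relations in the polynomial ring
$\kappa[Z_{i,k}]$, and write $\partial_{i,k}=\partial/\partial Z_{i,k}$. Choose a
$\bQ$-linear map $\bR\to\bQ$ under which each $h_i$ has a non-zero image $r_i$.
By Lemma~\ref{lem:graded}, the ideal $I$ is homogeneous for the weight. So it is
stable under the derivation
\[
 \mathcal D=\sum_ir_i(Z_{i,1}\partial_{i,1}-Z_{i,2}\partial_{i,2}).
\]
As $\btheta$ is not quadratic, it has a third conjugate
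$\btheta'=t_1\btheta^{(1)}+t_2\btheta^{(2)}$. Here $t_1,t_2\in E^\times$, since
distinct conjugates are not proportional. Lemma~\ref{lem:graded} applies equally
to the basis $(\btheta',\btheta^{(2)})$, for which the coordinates are
$Z_{i,1}/t_1$ and $Z_{i,2}-(t_2/t_1)Z_{i,1}$. The corresponding derivation is
\[
 \mathcal D+2(t_2/t_1)\sum_ir_iZ_{i,1}\partial_{i,2}.
\]
Hence $I$ is stable under $\sum_ir_iZ_{i,1}\partial_{i,2}$. The terms of this sum
shift the weight by the distinct amounts $2h_i(1,-1)$, so each of them preserves
$I$. Since $I$ is prime and $Z_{i,1}\notin I$, it follows that $I$ is stable
under $\partial_{i,2}$. By symmetry, it is also stable under $\partial_{i,1}$.
In characteristic $0$, a proper ideal that is stable under all partial
derivatives is zero.
\end{proof}

\section{Families of vector spaces}
\label{sec:spaces}

We now show that the integers $p_i$ can be replaced by elements of $B$, at the
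cost of a loss in \eqref{eq:degp} which does not depend on the length $m$ of the
block.

\begin{theorem}
\label{thm:key}
There is a constant $C=C(d,\rho_1)>0$, and there are real numbers
$s_1,\dots,s_d$ with $0\leq s_1+\dots+s_d\leq C$, such that $(p_0,\dots,p_m)$ is
a $\bK$-linear combination of vectors $(P_0,\dots,P_m)\in B^{m+1}$ satisfying
\begin{equation}
 \label{eq:degP}
 \deg_k\Big(\frac{P_i}{z_{i,k}}-\frac{P_j}{z_{j,k}}\Big)
 \leq s_k-(1+\beta)h_i\qquad(0\leq i\leq j\leq m,\ 1\leq k\leq d).
\end{equation}
\end{theorem}

This will follow from an inequality which accounts both for approximation and
for denominators.

\begin{lemma}
\label{lem:module}
Let $f_0,\dots,f_r$ be non-zero elements of $R$. Put $M_j=Af_0+\dots+Af_j$ and
$M_{-1}=0$, and let $FM_j$ be the $F$-span of $M_j$. Define
$\gamma_0,\dots,\gamma_r$ as follows.
\begin{enumerate}[label=\rm(\roman*)]
\item If $f_j\notin FM_{j-1}$, choose any $g_{j,1},\dots,g_{j,d}\in FM_{j-1}$ and
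 put $\gamma_j=\sum_k\deg_k(f_j-g_{j,k})$.
\item If $f_j\in FM_{j-1}$, let $b_j$ be a greatest common divisor in $B$ of the
 non-zero ideal $I_j=\{a\in A\,;\,af_j\in M_{j-1}\}$, and put
 $\gamma_j=-\hgt(b_j)$.
\end{enumerate}
Then $\gamma_0+\dots+\gamma_r\geq0$.
\end{lemma}

\begin{proof}
Put $V_j=A_Nf_0+\dots+A_Nf_j$, $V_{-1}=0$ and $a_N=\dim A_N$. For large $N$, the
number $a_N$ is a polynomial in $N$, so $a_{N-N_0}\sim a_N$ for any fixed $N_0$.
Since $V_r$ is rational, we have $\chi(V_r)\geq0$. It therefore suffices to show
that, for each $j$,
\begin{equation}
 \label{eq:step}
 \chi(V_j)\leq\chi(V_{j-1})+\gamma_ja_N+o(a_N)\qquad(N\to\infty).
\end{equation}

In Case (i), we have $V_j=V_{j-1}\oplus A_Nf_j$. Choose a non-zero $a\in A$
with $ag_{j,k}\in M_{j-1}$ for all $k$. For a suitable fixed $N_0$, the space
$U=aA_{N-N_0}$ lies in $A_N$ and satisfies $Ug_{j,k}\subseteq V_{j-1}$ for all
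$k$. Fix $k$, and take a basis of $A_N$ which realizes $\chi_k(A_N)$ and contains
a basis of $U$. Multiply its elements in $U$ by $f_j-g_{j,k}$, and the others by
$f_j$. Together with any basis of $V_{j-1}$, these products form a basis of
$V_j$. Thus
\[
 \chi_k(V_j)\leq\chi_k(V_{j-1})+\chi_k(A_N)
 +\deg_k(f_j-g_{j,k})\dim U+(a_N-\dim U)\deg_kf_j.
\]
Summing over $k$ gives \eqref{eq:step}, since $\chi(A_N)=0$ and
$\dim U\sim a_N$.

In Case (ii), write $V_{j-1}\cap A_Nf_j=Uf_j$ with $U\subseteq A_N\cap I_j$. For
a fixed non-zero $a\in I_j$ and a suitable fixed $N_0$, the space $U$ contains
$aA_{N-N_0}$. So again $\dim U\sim a_N$. As $b_j^{-1}U\subseteq B$, the relations
\eqref{eq:scaling} and \eqref{eq:chiB} give $\chi(U)\geq\hgt(b_j)\dim U$. By
\eqref{eq:submodular} and \eqref{eq:scaling}, we conclude that
\begin{align*}
 \chi(V_j)&\leq\chi(V_{j-1})+\chi(A_Nf_j)-\chi(Uf_j)\\
 &\leq\chi(V_{j-1})+(a_N-\dim U)\hgt(f_j)-\hgt(b_j)\dim U,
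\end{align*}
which is \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Apply Lemma~\ref{lem:module} to $p_0,\dots,p_m$. Let $J$ be the set of indices in
Case (i), and put
\[
 Q=\prod_{j\notin J}b_j,\qquad H=\sum_{j\in J}h_j,\qquad
 \ee=\frac{1+\beta}{\rho_1}-1>0.
\]
We have $0\in J$ and $\gamma_0=\hgt(p_0)\leq d$. For the other $j\in J$, we choose
$g_{j,k}=p_{j-1}z_{j,k}/z_{j-1,k}$. By \eqref{eq:degz} and \eqref{eq:degp},
\[
 \deg_k(p_j-g_{j,k})\leq h_j-(1+\beta)h_{j-1}\leq-\ee h_j.
\]
The lemma thus gives $d\ee(H-1)+\hgt(Q)\leq d$. In view of \eqref{eq:chiB}, we
get
\begin{equation}
 \label{eq:HQ}
 H\leq1+1/\ee\et0\leq\hgt(Q)\leq d.
\end{equation}

The elements $p_t$ with $t\in J$ form a basis of $FM_m$. Let $Q_j$ be the product
of the $b_i$ with $i\leq j$ and $i\notin J$. We claim that the elements of
$Q_jM_j$ have their coordinates in $B$. This is clear for $j=0$, and so is the
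induction step when $j\in J$. Let $j\notin J$, and let $x$ be a coordinate of
$Q_{j-1}p_j$. By the induction hypothesis, $ax\in B$ for each $a\in I_j$. So the
reduced denominator of $x$ divides $b_j$, and the claim follows. We may therefore
write
\[
 Qp_i=\sum_{t\in J}P_{i,t}\,p_t\quad\text{with $P_{i,t}\in B$}\qquad(0\leq i\leq m).
\]

Next, fix $t\in J$, an index $k$, and an $F$-linear combination $g$ of the $p_j$
with $j\in J\setminus\{t\}$. Apply Lemma~\ref{lem:module} to the family
$(p_j)_{j\in J}$, reordered so that $p_t$ comes last. Choose $g_{t,k}=g$, and
take $0$ for all the other choices. This yields $\deg_k(p_t-g)\geq-dH$. Hence,
for any elements $x_j\in F$,
\[
 \deg_kx_t\leq dH+\deg_k\Big(\sum_{j\in J}x_jp_j\Big).
\]
We apply this to the expansion of $Q(p_i/z_{i,k}-p_j/z_{j,k})$ and use
\eqref{eq:degp}. It follows that each vector $(P_{0,t},\dots,P_{m,t})$ satisfies
\eqref{eq:degP} with $s_k=dH+\deg_kQ$. By \eqref{eq:HQ}, we may take
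$C=d+d^2(1+1/\ee)$.
\end{proof}

\section{Periodic functions}
\label{sec:periodic}

Let $e\geq1$, let $\ue_1,\dots,\ue_e$ be the canonical basis of $\bR^e$, and write
$\Sigma a=a_1+\dots+a_e$ for $a\in\bR^e$. Given $g>0$,
$\zeta=(\zeta_1,\dots,\zeta_e)\in(F^\times)^e$ and $c\in\bR\cup\{\infty\}$, we
say that a function $f\colon\bR^e\to F$ has \textsl{period $(g,\zeta)$ below $c$}
if
\[
 f(a+g\ue_l)=\zeta_lf(a)\quad\text{whenever $a_l>0$ and $\Sigma a+g<c$}.
\]
When $c=\infty$, we simply say that $f$ has period $(g,\zeta)$. Any function on
$(-\infty,g]^e$ extends uniquely to a function with period $(g,\zeta)$. If $f$
has period $(g,\zeta)$ below $c$, the extension of its restriction to
$(-\infty,g]^e$ agrees with $f$ wherever $\Sigma a<c$.

The following is a variant in several variables of the theorem of Fine and Wilf
\cite{FineWilf}.

\begin{lemma}
\label{lem:FW}
Suppose that $e\geq2$. Let $f$ and $f'$ have periods $(g,\zeta)$ and
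$(g',\zeta')$. If they agree wherever $\Sigma a<c$, for some
$c>\max\{(e+1)g,\,eg'\}$, then $f=f'$.
\end{lemma}

\begin{proof}
For $a_l>0$, put $\phi_l(a)=f(a+g'\ue_l)-\zeta'_lf(a)$. It suffices to show that
each $\phi_l$ is zero, for then $f$ and $f'$ both have period $(g',\zeta')$ and
agree on $(-\infty,g']^e$. We use two facts. First, $\phi_l(a)=0$ when
$\Sigma a<c-g'$. Second, subtracting $g$ from a coordinate of $a$ which exceeds
$g$ multiplies $\phi_l(a)$ by a non-zero factor.

Suppose that $\phi_l(b)\neq0$. By the second fact, we may assume that all
coordinates of $b$ are at most $g$. Then $c-g'\leq\Sigma b\leq eg<c-g$, so
$\tau=g'-g$ is positive.

Observe that $\phi_j(a)=0$ whenever $0<a_j\leq g-\tau$. Indeed, after reducing
the other coordinates, we have $\Sigma a\leq eg-\tau<c-g'$. Hence, if $j\neq l$,
$a_l>0$ and $0<a_j\leq g-\tau$, then
\begin{align*}
 \zeta_j\phi_l(a+\tau\ue_j)-\zeta'_j\phi_l(a)
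 &=\phi_l(a+g'\ue_j)-\zeta'_j\phi_l(a)\\
 &=\phi_j(a+g'\ue_l)-\zeta'_l\phi_j(a)=0.
\end{align*}
So, if $j\neq l$ and $b_j>\tau$, we can subtract $\tau$ from $b_j$ and keep
$\phi_l(b)\neq0$. After finitely many steps, we have $b_j\leq\tau$ for all
$j\neq l$. As $e\geq2$, this gives
$\Sigma b\leq g+(e-1)\tau\leq(e-1)g'<c-g'$, against the first fact.
\end{proof}

\section{Proof of Theorem~\ref{thm:transfer}}
\label{sec:proof}

Given $\rho$, choose $\rho<\rho_1<\rho_2<1+\beta$ and put $\rho_0=\rho_1/\rho$.
Let $C$ be the constant of Theorem~\ref{thm:key}. Fix integers $r\geq0$ and
$m>r+d$ such that
\begin{equation}
 \label{eq:rm}
 (\rho_2-\rho_1)\rho_0^r\geq C
 \et
 (1+\beta-\rho_2)\beta\rho_0^{m-d}>2d\rho_1^r.
\end{equation}
All these choices depend only on $d$ and $\rho$.

\begin{lemma}
\label{lem:det}
For these values of $\rho_0$, $\rho_1$ and $m$, any data as in
Section~\ref{sec:ring} satisfy
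\[
 \det(\uu_{m-d+1},\dots,\uu_m)\neq0\et\det(\ux_{m-d},\dots,\ux_m)=0.
\]
\end{lemma}

\begin{proof}
Up to a factor in $E^\times$, the first determinant is that of the matrix
$(z_{i,k})$ with $m-d<i\leq m$. Its $d!$ terms are non-zero and have distinct
weights, because the $h_i$ are distinct. So it is non-zero by
Lemma~\ref{lem:graded}.

For the second one, let $(P_0,\dots,P_m)\in B^{m+1}$ satisfy \eqref{eq:degP}. By
Theorem~\ref{thm:key}, it suffices to find $\alpha_1,\dots,\alpha_d\in F$ with
\begin{equation}
 \label{eq:goal}
 P_i=\alpha_1z_{i,1}+\dots+\alpha_dz_{i,d}\qquad(m-d\leq i\leq m).
\end{equation}
Put
\[
 s=s_1+\dots+s_d,\qquad c_i=(1+\beta)h_i-s,\qquad g_i=c_{i+1}-c_i>0.
\]
For $i\geq r$, we have $0\leq s\leq(\rho_2-\rho_1)h_i\leq h_i$ by \eqref{eq:rm}.
This gives $c_i\geq\beta h_i$ and, if $i<m$, also $c_{i+1}\leq\rho_2c_i$. Since
$c_r\leq2\rho_1^r$, we deduce that
\begin{gather}
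 \label{eq:cg}
 c_i>(d-1)g_i\et c_{i+1}>dg_i\qquad(r\leq i<m),\\
 \label{eq:far}
 (1+\beta-\rho_2)c_{m-d}>dc_r.
\end{gather}

\smallskip\noindent\textsl{Step 1: periods.}
Fix $k$, and index the coordinates of $\bR^{d-1}$ by the integers $l\neq k$ in
$\{1,\dots,d\}$. For $f\in B$ and $a\in\bR^{d-1}$, let $f(a)$ be the component of
$f$ of weight $w$, where
\[
 w_l=a_l+s_l\quad(l\neq k)\et w_k=s_k-s-\Sigma a.
\]
In this way, we view $f$ as a function $\bR^{d-1}\to F$ with finite support. Put
$\Xi_i=P_i/z_{i,k}$ and $\Xi=\Xi_m$. By \eqref{eq:degP} and \eqref{eq:max},
\begin{equation}
 \label{eq:stable}
 \Xi_i(a)=\Xi(a)\quad\text{if $\Sigma a<c_i$}.
\end{equation}
For $l\neq k$ and $i<m$, the element
\[
 \zeta_{i,l}=\frac{z_{i+1,l}\,z_{i,k}}{z_{i,l}\,z_{i+1,k}}
\]
is homogeneous. Its weight has the coordinate $g_i$ in position $l$, the
coordinate $-g_i$ in position $k$, and $0$ elsewhere. We take \eqref{eq:degP}
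with $l$ in place of $k$ and $j=i+1$, and multiply by $z_{i,l}/z_{i,k}$. This
gives $\deg_l(\Xi_i-\Xi_{i+1}/\zeta_{i,l})\leq s_l$, which means that
\[
 \Xi_{i+1}(a+g_i\ue_l)=\zeta_{i,l}\,\Xi_i(a)\quad\text{if $a_l>0$}.
\]
By \eqref{eq:stable}, the function $\Xi$ therefore has period $(g_i,\zeta_i)$
below $c_{i+1}$, where $\zeta_i=(\zeta_{i,l})_{l\neq k}$.

\smallskip\noindent\textsl{Step 2: the function $\Xi$ has period
$(g_r,\zeta_r)$ below $c_m$.}
Suppose first that $d\geq3$. For $r\leq i<m$, let $f_i$ be a function with period
$(g_i,\zeta_i)$ which agrees with $\Xi$ wherever $\Sigma a<c_{i+1}$. For
$r\leq i\leq m-2$, the inequalities \eqref{eq:cg} allow us to apply
Lemma~\ref{lem:FW} to $f_i$ and $f_{i+1}$, with $e=d-1$ and $c=c_{i+1}$. Thus
$f_r=f_{m-1}$, as required.

Suppose now that $d=2$, so that $a$ is a real number and $l$ is unique. We show
that $\Xi$ vanishes on $(0,c_m)$. As $g_{m-1}<c_{m-1}$, it suffices to prove this
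on $(0,c_{m-1})$. By Lemma~\ref{lem:independent}, $F$ is a field of rational
functions. Let $v\colon F^\times\to\bZ$ be the degree in the variable $z_{m,l}$.
Then $v(\zeta_{i,l})=0$ for $i\leq m-2$, while $v(\zeta_{m-1,l})=1$.

Assume that the support of $\Xi$ meets $(0,c_{m-1})$, and let $a$ be the smallest
point of this intersection at which $v(\Xi(a))$ is maximal. If $a\geq c_r$, then
$c_i\leq a<c_{i+1}$ for some $i$ with $r\leq i\leq m-2$. The point $a-g_i$ is
then positive and gives the same value of $v$, which is impossible. So $a<c_r$.
By \eqref{eq:far}, we have $c_r<(2-\rho_2)c_{m-1}\leq c_{m-1}-g_{m-1}$. Thus
$a+g_{m-1}$ lies in $(0,c_{m-1})$ and gives a larger value of $v$, which is again
impossible.

\smallskip\noindent\textsl{Step 3: summation.}
Put $D_k=\prod_{l\neq k}(1-\zeta_{r,l})\in B$. By \eqref{eq:max}, we have
$\deg_kD_k=0$ and $\deg_lD_k=g_r$ for $l\neq k$. Moreover,
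\[
 (D_k\Xi)(a)=\sum_I\Big(\prod_{l\in I}(-\zeta_{r,l})\Big)\,
 \Xi\Big(a-g_r\sum_{l\in I}\ue_l\Big),
\]
where $I$ runs over the subsets of $\{1,\dots,d\}\setminus\{k\}$. If
$\Sigma a<c_m$ and $a_l>g_r$ for some $l$, these terms cancel in pairs by Step~2.
Let $N_k$ be the sum of the components $(D_k\Xi)(a)$ with $\Sigma a<c_m$, and let
$\alpha_k=N_k/D_k$. Then $\deg_lN_k\leq g_r+s_l$ for $l\neq k$, and so
\[
 \deg_l\alpha_k\leq s_l\quad(l\neq k),\qquad
 \deg_k(\Xi-\alpha_k)\leq s_k-s-c_m=s_k-(1+\beta)h_m.
\]

We carry out this construction for each $k$, and we put
$\Delta_i=P_i-\sum_l\alpha_lz_{i,l}$. By the last estimates and \eqref{eq:degP},
the element $P_i-\alpha_kz_{i,k}$ and the products $\alpha_lz_{i,l}$ with
$l\neq k$ all have $\deg_k\leq s_k-\beta h_i$. Hence
$\hgt(\Delta_i)\leq s-d\beta h_i=-c_i$. For $i\geq m-d$, the inequalities
\eqref{eq:cg} and \eqref{eq:far} then give
\[
 \hgt(D_1\cdots D_d\,\Delta_i)\leq d(d-1)g_r-c_i<dc_r-c_{m-d}<0.
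\]
Since $D_1\cdots D_d\,\Delta_i\in B$, this product is zero by \eqref{eq:chiB}. So
$\Delta_i=0$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Suppose that no $\delta$ has the required property. For each $\nu\in\bN$, there
are then a non-quadratic $\btheta$, a point of some $Z_n(\btheta)$, and a
sequence $(\uy_i)$ tending to infinity which satisfies \eqref{eq:sequence} with
$\delta=\beta/(2\nu)$ for all large $i$. Start at a large index, and pass from
each selected term $\uy$ to the first later term of norm at least
$\norm{\uy}^{\rho_0}$. After renumbering, we have
\[
 \norm{\uy_i}^{\rho_0}\leq\norm{\uy_{i+1}}\leq\norm{\uy_i}^{\rho_1}.
\]
Let $\bxi=(\btheta,\xi)$ consist of the first $d+1$ coordinates of our point. Let
$\uy'_i$ and $\uy''_i$ be the projections of $\uy_i$ on the first $d+1$ and on
the first $d$ coordinates. For large $i$, the first coordinate of $\uy'_i$ has the
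order of magnitude of $\norm{\uy_i}$, and the last one is not zero.

For fixed $\nu$, the two conditions
\begin{equation}
 \label{eq:two}
 \det(\uy''_{i-d+1},\dots,\uy''_i)\neq0\et\det(\uy'_{i-d},\dots,\uy'_i)=0
\end{equation}
cannot both hold for all large $i$. Otherwise each $\uy'_i$ of large index would
be a linear combination of the $d$ preceding points. These points would then
eventually lie in a fixed rational hyperplane. As they converge projectively to
$\bxi$, this hyperplane would contain $\bxi$, whose coordinates are linearly
independent over $\bQ$.

So, for each $(\nu,\mu)$, we can choose $i\geq m+\mu$ for which \eqref{eq:two}
fails. We set $\ux_j=\uy'_{i-m+j}$ for $0\leq j\leq m$, and
$T=\log\norm{\uy_{i-m}}$. These families satisfy the hypotheses of
Section~\ref{sec:ring}, including \eqref{eq:block}. By Lemma~\ref{lem:det}, the
conditions \eqref{eq:two} hold almost everywhere. This contradiction completes
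the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

Let $K\subset\bR$ be the field of degree $d$ spanned by the coordinates of
$\btheta$, let $\cO$ be its ring of integers, and let $\Tr$ be the trace from $K$
to $\bQ$. For $u\in K$, we write $u'$ and $u''$ for its images under distinct
embeddings other than the identity, and we put $[u]=\max|u'|$. In this section,
implied constants depend only on $\btheta$ and, once it is constructed, on $\xi$.

Fix an integer $M\geq1$ with $M\btheta\in\cO^d$. Let $\bxi=(\btheta,\xi)$, and
suppose that $u\in\cO\setminus\{0\}$ and $p\in\bZ$ satisfy
$|u\xi-p|\ll[u]\leq1$. Then
\begin{equation}
 \label{eq:trace}
 \ux=M\big(\Tr(u),\Tr(u\theta_1),\dots,\Tr(u\theta_{d-1}),p\big)
\end{equation}
is a non-zero integer point with $\norm{\ux}\ll|u|$ and $L_\bxi(\ux)\ll[u]$. Put
$\lambda=1/d+1/(7d^4)$. It is thus enough to find $\xi\notin K$ and a sequence of
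elements $u\in\cO$ with $|u|\to\infty$ such that
\begin{equation}
 \label{eq:need}
 \dist(u\xi,\bZ)\ll[u]\ll|u^+|^{-\lambda},
\end{equation}
where $u^+$ is the successor of $u$ in the sequence.

\subsection*{Units}
For each large $Y$, Dirichlet's unit theorem gives a unit $\eta$ with
$|\eta|\asymp Y$ and all $|\eta'|\asymp Y^{-\beta}$. We may also require that all
$|\eta'-\eta''|\asymp Y^{-\beta}$. Indeed, fix a unit $\epsilon$ with
$|\epsilon|>1>[\epsilon]$. Its positive powers all have degree $d$, so no
quotient $\epsilon'/\epsilon''$ is a root of unity. For each pair of embeddings,
at most one of the numbers $(\eta'/\eta'')(\epsilon'/\epsilon'')^j$ with
$0\leq j\leq d^2$ therefore lies in a fixed small neighbourhood of $1$. We
replace $\eta$ by $\eta\epsilon^j$ for a $j$ that suits all pairs. Then $\eta$
has degree $d$. If $f$ is its minimal polynomial, the number
$\omega=\eta\,(df/dX)(\eta)$ satisfies
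\[
 |\omega|\asymp Y^d\et|\omega'|\asymp1.
\]
By Euler's formulas, we have $\Tr(\eta^d/\omega)=1$, and
$\Tr(\eta^j/\omega)\in\bZ$ for all $j\geq d$.

\subsection*{The recursion}
Put $G=4d^2$. We construct elements $\xi_i\in K$ and numbers $Y_i$ with
\begin{equation}
 \label{eq:YQ}
 Q_i^G\leq Y_i\leq Q_i^{G+1},
\end{equation}
where $Q_i$ is the least positive integer such that
$Q_i\Tr(\xi_i\cO)\subseteq\bZ$. We start with the inverse $\xi_0$ of a large
integer, so that $Q_0$ is large, and with $Y_0=Q_0^G$.

Given $\xi_i$ and $Y_i$, let $\eta_i$ and $\omega_i$ be as above for $Y=Y_i$. The
image of $\Tr(\xi_i\cO)$ in $\bQ/\bZ$ is the cyclic group of order $Q_i$. So
there is $w_i\in\cO$ with
\[
 \Tr(\xi_iw_i\eta_i^d)\equiv-1/Q_i\pmod\bZ.
\]
Changing $w_i$ modulo $Q_i$, we may assume that all its conjugates, including
$w_i$ itself, have absolute value $\asymp Q_i$. We set
\[
 \xi_{i+1}=\xi_i+\delta_i\quad\text{where}\quad\delta_i=\frac1{Q_iw_i\omega_i}.
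\]
Then $|\delta_i|\asymp Q_i^{-2}Y_i^{-d}$ and $|\delta_i'|\asymp Q_i^{-2}$. The
number $Q_iQ_{i+1}\delta_i$ is a non-zero element of the inverse different, so
its norm is bounded away from $0$. This gives $Q_{i+1}\gg Q_iY_i$. In the other
direction, $Q_{i+1}\leq Q_i|N_{K/\bQ}(w_i\omega_i)|\ll Q_i^{d+1}Y_i^d$. If $Q_0$ is
large enough, we get
\[
 Y_i\leq Q_{i+1}\leq Y_i^{d+1}.
\]
Let $r_i$ be the least integer for which
\[
 Y_{i+1}:=Y_i^{\beta r_i}Q_{i+1}^{-2/d}\geq Q_{i+1}^G.
\]
Then \eqref{eq:YQ} holds for $i+1$. Moreover, $d<r_i\leq d^2(G+2)$ and
$|\delta_{i+1}|\asymp Y_i^{-(1+\beta)r_i}$.

The sequence $(\xi_i)$ converges to a real number $\xi$ with
$|\xi-\xi_i|\asymp|\delta_i|$, and $[\xi_i]$ is bounded. If $\xi$ were in $K$, the
numbers $Q_i(\xi-\xi_i)$ would be non-zero elements of a fixed fractional ideal,
with norms $O(Q_i^dY_i^{-d})$ tending to $0$. Hence $\xi\notin K$.

\subsection*{The approximations}
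Consider, in lexicographic order, the elements
\[
 u_{i,d}=w_i\eta_i^d\et u_{i,j}=Q_iw_i\eta_i^j\quad(d<j\leq r_i).
\]
For $u=u_{i,j}$, the choice of $w_i$ and Euler's formulas show that
$\Tr(u\xi_{i+1})\in\bZ$. Since $|u|\asymp Y_i^{(1+\beta)j}[u]$ and $j\leq r_i$, we
find
\[
 |u\xi-\Tr(u\xi_{i+1})|\ll|u\delta_{i+1}|+[u]\ll[u].
\]
This is the first half of \eqref{eq:need}. For the second half, suppose first
that $j<r_i$. Then $[u]\ll Y_i^{-\beta j+2/G}$ and $|u^+|\ll Y_i^{j+1+2/G}$, and we
have
\[
 \frac{\beta j-2/G}{j+1+2/G}\geq\frac{\beta d-2/G}{d+1+2/G}
 =\frac1d+\frac{\beta-2(d+1)/G}{d(d+1+2/G)}
 \geq\frac1d+\frac{\beta}{2d(d+2)}\geq\lambda.
\]
If $j=r_i$, then $|u^+|\asymp U$, where
$U=Q_{i+1}Y_{i+1}^d\leq Q_{i+1}^{5d^3}$. As
$Q_i^2\leq Q_{i+1}^{2/G}\leq Q_{i+1}^{1/(4d)}$, we obtain
\[
 [u]\ll Q_i^2Y_i^{-\beta r_i}=Q_i^2Q_{i+1}^{-1/d}U^{-1/d}
 \leq Q_{i+1}^{-3/(4d)}U^{-1/d}\leq U^{-\lambda}.
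\]
This proves \eqref{eq:need}, and with it Theorem~\ref{thm:lower}. \qed

\section{Applications}
\label{sec:applications}

Because the constant of Theorem~\ref{thm:main} is independent of $\btheta$, the
case $d=2$ is a transcendence criterion for individual coordinates.

\begin{corollary}
\label{cor:transcendence}
Let $n\geq2$, and let $\bxi\in\bR^{n+1}$ have $\bQ$-linearly independent
coordinates and satisfy $\hlambda(\bxi)>\lambda_{2,n}-c(2,n)$. For any two
linearly independent rational linear forms $\ell_0$ and $\ell_1$, the number
$\ell_1(\bxi)/\ell_0(\bxi)$ is quadratic or transcendental.
\end{corollary}

\begin{proof}
The exponent $\hlambda$ is invariant under $\mathrm{GL}_{n+1}(\bQ)$ and under
scaling. So we may assume that the first two coordinates of $\bxi$ are $1$ and
the given quotient, which is irrational. By Theorem~\ref{thm:main}, it is not
algebraic of degree at least $3$.
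\end{proof}

This applies in particular to the extremal points of quadratic hypersurfaces
studied in \cite{PR}, whose uniform exponent is at least $\lambda_{2,n}$.

For $S\subseteq\bZ^{n+1}$, define $\hlambda(\bxi;S)$ as in \cite{NPR}, by allowing
only points of $S$ in the definition of $\LL$. For $\bxi\in Z_n(\btheta)$, the
transference principle of that paper gives $\hlambda(\bxi;S)\leq\lambda_{d,n}$.
When $S$ consists of nearly optimal approximations, we obtain the exact bound.

\begin{corollary}
\label{cor:S}
Let $\btheta\in\bR^d$ be a non-quadratic algebraic point, let
$\bxi\in Z_n(\btheta)$, and let $S$ be an infinite subset of $\bZ^{n+1}$ on which
$L_\bxi(\ux)\leq\norm{\ux}^{-\beta+o(1)}$ as $\norm{\ux}\to\infty$. Then
$\hlambda(\bxi;S)\leq1/d$. This bound is best possible for each $\btheta$ and
each $n\geq d$.
\end{corollary}

\begin{proof}
Suppose that $\hlambda(\bxi;S)>\alpha>1/d$. A sequence $(\uy_i)$ of minimal
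points with respect to $S$, as in \cite[Section~2]{NPR}, then satisfies
$L_\bxi(\uy_i)\leq\norm{\uy_{i+1}}^{-\alpha}$ for large $i$. By \eqref{eq:Roth}, we
get $\norm{\uy_{i+1}}\leq\norm{\uy_i}^{\beta/\alpha+o(1)}$. Since
$\beta/\alpha<d/(d-1)$, this contradicts Theorem~\ref{thm:transfer}. The
construction given after that theorem proves the last assertion.
\end{proof}

Finally, a classical theorem of Hardy and Pisot states that, if $\alpha>1$ is
algebraic and $\dist(\xi\alpha^k,\bZ)\to0$, then $\xi\in\bQ(\alpha)$; see
\cite[Chapter~VIII]{Cassels}. Theorem~\ref{thm:transfer} yields a statement of
this kind for exponentially sparse sequences of exponents.

\begin{corollary}
\label{cor:Pisot}
Let $\alpha>1$ be a cubic unit with two non-real conjugates, let $\xi\in\bR$, and
let $k_1<k_2<\cdots$ be positive integers with $\limsup k_{i+1}/k_i<3/2$. If
$\dist(\xi\alpha^{k_i},\bZ)=O(\alpha^{-k_i/2})$, then $\xi\in\bQ(\alpha)$. The
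constant $3/2$ cannot be increased.
\end{corollary}

\begin{proof}
Take $\btheta=(1,\alpha,\alpha^2)$ and $u=\alpha^{k_i}$ in \eqref{eq:trace}, so
that $[u]=\alpha^{-k_i/2}$. If $\xi\notin\bQ(\alpha)$, the resulting points
contradict Theorem~\ref{thm:transfer} with $d=n=3$. If instead $k_{i+1}/k_i$ tends
to a limit larger than $3/2$, the nested intervals argument of
Section~\ref{sec:intro} produces uncountably many $\xi$ with
$\dist(\xi\alpha^{k_i},\bZ)=O(\alpha^{-k_i/2})$.
\end{proof}

\end{document}
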